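\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Msp}{\mathcal{M}}
\newcommand{\ICS}{\mathcal{IC}}
\newcommand{\DTS}{\mathcal{DT}}
\newcommand{\git}{/\!\!/}

\DeclareMathOperator{\Ka}{K}
\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
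\DeclareMathOperator{\Gl}{GL}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\title[A short proof of the Meinhardt--Reineke theorem]{Donaldson--Thomas invariants and intersection cohomology of quiver moduli: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meinhardt and Reineke showed that the Donaldson--Thomas function of a quiver with generic stability condition is the class of the intersection complex of the closure of the stable locus. We give a short proof. The weight grading turns the Donaldson--Thomas function into a vector valued rational function of $\LL^{1/2}$. A sum over connected graphs shows that it has no poles in $\CC^\ast$, and two weight estimates for the GIT quotient map show that it is regular at $0$ and $\infty$. So it is constant, and its value at $\infty$ is the intersection complex. We use no framed moduli spaces, Hall algebras or vanishing cycles, and we invoke neither the decomposition theorem nor Efimov's theorem.
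\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Donaldson--Thomas invariants were introduced by Thomas \cite{Thomas} and extended to moduli problems with strictly semistable objects by Joyce and Song \cite{JS} and by Kontsevich and Soibelman \cite{KS}. For a quiver without potential they are defined by factorizing a generating series, and the definition does not reveal what they measure. Confirming a conjecture of Manschot, Meinhardt and Reineke gave the following answer (the notation is recalled in sections 2--4).

\begin{theorem}[{\cite[Theorem 1.1]{MR}}]\label{main}
Let $Q$ be a finite quiver with a $\mu$-generic stability condition. Then
\[ \DTS_\mu=\ICS_{\overline{\Msp^{st}_\mu}}(\QQ) \]
in the Grothendieck group of mixed Hodge modules on $\Msp^{ss}_\mu$ with $\LL^{1/2}$ adjoined. Consequently, for a dimension vector $d$ of slope $\mu$, we have $\DT_d=\IC_c(\Msp^{ss}_d,\QQ)=\IC(\Msp^{ss}_d,\QQ)^\vee$ if $\Msp^{st}_d\neq\emptyset$, and $\DT_d=0$ otherwise.
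\end{theorem}

Two routes to this theorem are known to us. The original one, followed also in \cite{Meinhardt}, relates $\DTS_\mu$ to framed moduli spaces through a Hall algebra identity, proves that these are virtually small over $\Msp^{ss}_\mu$, and applies the relative hard Lefschetz theorem. It needs an integrality statement, which a second Hall algebra identity reduces to Efimov's theorem \cite{Efimov} on cohomological Hall algebras. The other route is due to Bu, Davison, Ib\'a\~nez N\'u\~nez, Kinjo and P\u{a}durariu \cite{BDIKP} and was extended by Hennecart and Kinjo \cite{HK}. It rests on the decomposition theorem for good moduli morphisms, a smallness estimate, cohomological Hall induction and vanishing cycles. It applies to many other stacks and, like \cite{DM}, yields an isomorphism of complexes.

Our aim is to prove Theorem \ref{main}, exactly as stated, with much less. We study a single morphism of varieties, the quotient map $\rho:R^{ss}_d\to\Msp^{ss}_d$. The only inputs are classical invariant theory and the formalism of weights for mixed Hodge modules. No result of the papers just cited is used. We do not reprove the later refinements, nor the motivic integrality theorem which serves as a tool in \cite{MR}.\\

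Sections 2 and 3 collect the background. The point to keep in mind is that the Grothendieck group of mixed Hodge modules is graded by weight, with $v=-\LL^{1/2}$ of degree one. Hence $\DTS_d$ is a rational function of $v$ with values in the weight zero part, and the intersection complex $\ICS_d$ of the closure of $\Msp^{st}_d$ is a constant function. In section 4 we recall how $\DTS_d$ is extracted from the classes $\cA_d=\LL^{(d,d)/2}[\rho_!\QQ]/[G_d]$, and we deduce Theorem \ref{main} in a few lines from the next two statements. In both, the stability condition is $\mu$-generic and $d\neq0$ has slope $\mu$.

\begin{theorem}[Weight estimates]\label{weights}
We have $\cA_d=-v^{-1}\ICS_d+O(v^{-2})$ at $v=\infty$, and $\cA_d=O(v)$ at $v=0$.
\end{theorem}

The proof is in section 5. The first estimate comes from the stalks of $\rho_!\QQ$, which see the fibers of $\rho$. The second comes from the stalks of $\rho_\ast\QQ$, which see only the closed orbits. This second estimate replaces the framed moduli spaces of \cite{MR} and the purity theorem used in \cite{BDIKP}.

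\begin{theorem}[Integrality]\label{integrality}
The function $\DTS_d$ is a Laurent polynomial in $v$.
\end{theorem}

This is shown in section 6. We write $\cA_d$ as a sum over graphs on the set of basis vectors, so that $\DTS_d$ becomes a sum over connected graphs. For each connected graph, the denominators cancel because $H_0$ of the graph is one-dimensional.\\

Several ideas below have a history. Recognizing an intersection complex by degree bounds goes back to Kazhdan and Lusztig \cite{KL}, and \cite{MR} also concludes by comparing degrees. The dimension count in subsection 5.1 is a direct form of the one behind virtual smallness in \cite[\S5]{MR}. Passing to the maximal torus and treating $\LL^{(d,d)/2}$ as a quadratic twist are ideas of \cite[\S6]{KS}. The sum over graphs is Mayer's cluster expansion \cite{Mayer}. Mozgovoy and Reineke \cite[\S4]{MoRe} applied the same expansion to abelian quiver invariants, and section 6 can be read as a version of their computation which is equivariant for the Weyl group and relative to the moduli space. Mellit \cite{Mellit} proved an integrality theorem by a different sum over connected graphs, using a divisibility close to the one in subsection 6.4.

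\section{Moduli spaces of quiver representations}

\subsection{Representations and stability}

We work over $\CC$. Let $Q$ be a finite quiver with vertex set $Q_0$. For $d\in\NN^{Q_0}$, the group $G_d=\prod_i\Gl(d_i)$ acts on the space $R_d=\prod_{\alpha:i\to j}\operatorname{Hom}(\CC^{d_i},\CC^{d_j})$ of representations. We put $|d|=\sum_id_i$. The Euler form
\[ (d,e)=\sum_{i}d_ie_i-\sum_{\alpha:i\to j}d_ie_j \]
satisfies $(d,d)=\dim G_d-\dim R_d$.

A stability condition $\zeta$ assigns a slope to each nonzero dimension vector. As in \cite[\S2.2]{MR}, it is assumed to be geometric, so that for each $d$ it is given by a weight in the sense of King \cite{King}. Fix a slope $\mu$, and let $\Lambda_\mu$ consist of $0$ and the dimension vectors of slope $\mu$. Throughout, $\zeta$ is \emph{$\mu$-generic}, which means that the Euler form is symmetric on $\Lambda_\mu$.

\subsection{The quotient map}

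For $d\in\Lambda_\mu$, let $R^{st}_d\subset R^{ss}_d\subset R_d$ be the open sets of stable and of semistable representations. By \cite{King} there is a good quotient $\rho:R^{ss}_d\to\Msp^{ss}_d$, which takes a representation to the sum of its stable factors. Thus a point of $\Msp^{ss}_d$ has the form
\begin{equation}\label{point}
 x=E_1^{m_1}\oplus\dots\oplus E_s^{m_s},
\end{equation}
with distinct stable $E_k$ of dimension vectors $d^k\in\Lambda_\mu$ and with $m_k\ge1$. We call $n=\sum m_k$ the \emph{length} of $x$ and the unordered family of pairs $(d^k,m_k)$ its \emph{type}. The types cut $\Msp^{ss}_d$ into finitely many constructible subsets. The unique closed orbit in $\rho^{-1}(x)$ is $O_x\cong G_d/G_x$, where $G_x=\prod_k\Gl(m_k)$.

By Luna's slice theorem \cite{Luna1}, there is a representation $N$ of $G_x$ such that, \'etale locally around $x$, the map $\rho$ is isomorphic to $G_d\times^{G_x}N\to N\git G_x$, with $O_x$ corresponding to the zero section. In particular, $R^{st}_d$ is a principal $G_d/\CC^\ast$-bundle over its image $\Msp^{st}_d$. If this image is nonempty, it is a smooth dense open subset of dimension $1-(d,d)$.

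Direct sum makes $\Msp^{ss}_\mu=\bigsqcup_{d\in\Lambda_\mu}\Msp^{ss}_d$ a commutative monoid, and the maps $\oplus:\Msp^{ss}_d\times\Msp^{ss}_e\to\Msp^{ss}_{d+e}$ are finite. Indeed, for reductive groups $H\subset G$ and an affine $G$-variety $X$, the map $X^H\git N_G(H)\to X\git G$ is finite \cite{Luna2}. Take for $X$ the preimage of an affine open subset of $\Msp^{ss}_{d+e}$, and let $H=\CC^\ast$ rescale the second summand of $\CC^d\oplus\CC^e$. Then $X^H$ consists of the block diagonal points of $X$, and $G_d\times G_e$ has finite index in the normalizer of $H$.

\section{Weights and intersection complexes}

\subsection{The weight grading}

We use Saito's mixed Hodge modules \cite{Saito}, with their six operations and their faithful exact functor to perverse sheaves, and the following standard properties.
\begin{enumerate}
\item[(a)] Every module has finite length. Simple modules are pure, and pure modules are semisimple. Duality changes the sign of weights.
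\item[(b)] A complex has weights $\le k$ if each cohomology module $\HH^i$ has weights $\le k+i$. This condition is preserved by $f_!$. Finite direct images are exact and preserve weights, and external products add them.
\item[(c)] On the strata $Z$ of a suitable stratification, the cohomology modules of a given complex have the form $V[\dim Z]$, with $V$ a variation of mixed Hodge structures. The weights of $V[\dim Z]$ are those of $V$ plus $\dim Z$.
\end{enumerate}

Let $\LL=[\QQ(-1)]$. By (a), the group $\Ka_0(\MHM(X))$ is graded by weight, and the simple modules of weights $0$ and $1$ form a basis over $\ZZ[\LL^{\pm1}]$. Put
\[ v=-\LL^{1/2},\qquad t=\LL^{-1}=v^{-2}, \]
and give $v$ weight one. Then
\[ \Ka_0(\MHM(X))\otimes_{\ZZ[\LL^{\pm1}]}\QQ[v^{\pm1}]=B(X)[v^{\pm1}], \]
where the $\QQ$-vector space $B(X)$ is the part of weight zero. The class of a pure module of weight $k$ lies in $v^kB(X)$. By freeness, the group used in \cite{MR} embeds into rational functions, and these embed into Laurent series:
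\[ \Ka_0(\MHM(X))[\LL^{-1/2},(\LL^r-1)^{-1}:r\ge1]\ \subset\ B(X)\otimes\QQ(v)\ \subset\ B(X)(\!(v^{-1})\!). \]
So identities may be checked in the larger groups. By $\deg$ we mean the degree in $v$.

\begin{lemma}\label{stalks}
Let $\KK\in D^b(\MHM(X))$, and let $X$ be cut into finitely many constructible sets $Z$. If the cohomology of the stalk of $\KK$ at each $x\in Z$ has weights at most $k-\dim Z$, then $\deg[\KK]\le k$.
\end{lemma}
\begin{proof}
The hypothesis survives refinement, so we may assume that the pieces $j:Z\to X$ are smooth, connected, affine and as in (c). Then the modules $\HH^i(j^\ast\KK)$ have weights $\le k$, and $j_!$ is exact. The claim follows from (b) and $[\KK]=\sum_{Z,i}(-1)^i[j_!\HH^i(j^\ast\KK)]$.
\end{proof}

For a variety $f:Y\to X$ over $X$ we write $[Y]=[f_!\QQ_Y]$. Suppose that $f$ factors through a principal bundle $\phi:Y\to\bar Y$ with smooth base and connected structure group $G$. Translations act trivially on $H^\ast_c(G)$. Hence the cohomology sheaves of $\phi_!\QQ$ are canonically the constant variations with fibers $H^i_c(G)$, and
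\begin{equation}\label{bundle}
 [Y]=[G]\,[\bar Y].
\end{equation}

\subsection{Intersection complexes}

Let $j:U\to X$ be a smooth connected open subset of dimension $m$. The normalized intersection complex of its closure has the class
\[ \ICS_{\overline U}(\QQ)=v^{-m}\big[j_{!\ast}\QQ_U[m]\big]\in B(X). \]

\begin{lemma}\label{leading}
We have $\LL^{-m/2}[U]=\ICS_{\overline U}(\QQ)+O(v^{-1})$ at $v=\infty$.
\end{lemma}
\begin{proof}
The left hand side is $v^{-m}[\KK]$ for $\KK=j_!\QQ_U[m]$. This complex has weights $\le m$ and no cohomology in positive degrees. So weight $m$ occurs only in $\HH^0(\KK)$, as a semisimple quotient. By adjunction, $\HH^0(\KK)$ has no nonzero quotient supported outside $U$. The weight $m$ quotient is therefore $j_{!\ast}\QQ_U[m]$.
\end{proof}

We abbreviate $B_d=B(\Msp^{ss}_d)$ and $\ICS_d=\ICS_{\overline{\Msp^{st}_d}}(\QQ)\in B_d$, with $\ICS_d=0$ if $\Msp^{st}_d=\emptyset$.

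\subsection{Symmetric powers}

The convolution $\EE\otimes\FF=\oplus_\ast(\EE\boxtimes\FF)$ is an exact symmetric monoidal structure on $\MHM(\Msp^{ss}_\mu)$, whose symmetry lifts the usual one for complexes of sheaves \cite{MSS}. The Grothendieck group is a $\lambda$-ring with $\sigma^n[\EE]=[\Sym^n\EE]$ and $\sigma^n(-[\EE])=(-1)^n[\Alt^n\EE]$. The convention of \cite{MR} is that $v$ is a line element: $\sigma^n(va)=v^n\sigma^n(a)$. If $a$ has no component of dimension vector $0$, one puts
\[ \Sym(a)=\sum_{n\ge0}\sigma^n(a)=\exp\Big(\sum_{n\ge1}\frac{\psi_n(a)}{n}\Big), \]
where the Adams operations $\psi_n$ are additive. By (b), convolution adds weights, so $\sigma^n$ and $\psi_n$ multiply them by $n$. Therefore
\begin{equation}\label{adams}
 B_dB_e\subset B_{d+e},\qquad \psi_n(B_d)\subset B_{nd},\qquad \psi_n\big(f(v)\,b\big)=f(v^n)\,\psi_n(b).
\end{equation}
The last formula extends all operations to $\prod_dB_d\otimes\QQ(v)$ and, termwise, to $\prod_dB_d(\!(v^{-1})\!)$.

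\section{DT functions and intersection complexes}

\subsection{Donaldson--Thomas functions}

The normalized class of the stack $R^{ss}_d/G_d$ over $\Msp^{ss}_d$ is
\[ \cA_d=\nu_d\,[R^{ss}_d],\qquad\text{where}\quad \nu_d=\frac{\LL^{(d,d)/2}}{[G_d]}=\frac{(-v)^{(d,d)-2\dim G_d}}{\prod_{i}\prod_{r=1}^{d_i}(1-t^r)}. \]

\begin{definition}[{\cite[\S4.1]{MR}}]
The Donaldson--Thomas function $\DTS_\mu=\sum_{0\neq d\in\Lambda_\mu}\DTS_d$ is determined by
\[ \sum_{d\in\Lambda_\mu}\cA_d=\Sym\Big(\sum_{d\neq0}F_d\Big),\qquad \DTS_d=(\LL^{1/2}-\LL^{-1/2})F_d=(v^{-1}-v)F_d. \]
The Donaldson--Thomas invariant is $\DT_d=H^\ast_c(\Msp^{ss}_d,\DTS_d)$.
\end{definition}

Explicitly, $\cA_d-F_d$ is a fixed $\QQ$-linear combination of the products
\begin{equation}\label{products}
 \psi_{n_1}(F_{e^1})\cdots\psi_{n_r}(F_{e^r})\qquad\text{with}\quad\sum n_je^j=d,\quad\sum n_j\ge2.
\end{equation}
By induction on $|d|$, the $F_d$ exist as rational functions and are unique even as Laurent series.

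\subsection{The main result}

We grant Theorems \ref{weights} and \ref{integrality} for the moment.

\begin{proof}[Proof of Theorem \ref{main}]
We claim that $F_d$ satisfies both estimates of Theorem \ref{weights}. Suppose that this holds for all $F_e$ with $|e|<|d|$. By (\ref{adams}), each product (\ref{products}) is then $O(v^{-2})$ at $\infty$ and $O(v^2)$ at $0$. So the estimates pass from $\cA_d$ to $F_d$.

It follows that $\DTS_d=(v^{-1}-v)F_d$ is regular at $0$ and takes the value $\ICS_d$ at $\infty$. By Theorem \ref{integrality} it is a Laurent polynomial. Hence it is the constant $\ICS_d$. The formula for $\DT_d$ follows by applying $H^\ast_c$ and Poincar\'e duality, since $\Msp^{st}_d$ is empty or dense.
\end{proof}

\section{Proof of Theorem \ref{weights}}

In this section, $x$ is a point of length $n$ as in (\ref{point}), and $Z\subset\Msp^{ss}_d$ is the set of points of the same type.

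\subsection{Fibers and the estimate at infinity}

Put $\chi_k=(d^k,d^k)$, so that $1-\chi_k=\dim\Msp^{st}_{d^k}\ge0$. As $Z$ lies in the image of $\prod_k\Msp^{st}_{d^k}$,
\[ \dim Z\le\sum_k(1-\chi_k)\le\sum_km_k(1-\chi_k)=n-\sum_km_k\chi_k. \]
List the $n$ stable summands of $x$ in some order, with dimension vectors $e^1,\dots,e^n$. Let $X\subset R_d$ be the affine space of block upper triangular representations with these summands as fixed diagonal blocks. It is preserved by the group $P\subset G_d$ of block upper triangular elements whose diagonal blocks are $n$ scalars. Counting entries and using the symmetry of the Euler form, we get
\[ \dim X-\dim P=-n-\sum_{j<l}(e^l,e^j)=-n-\frac12(d,d)+\frac12\sum_km_k\chi_k. \]
The fiber $\rho^{-1}(x)$ is the union of the sets $G_d\cdot X$ over all orders, and each of them has dimension at most $\dim G_d+\dim X-\dim P$. Thus
\[ \dim Z+2\dim\rho^{-1}(x)\le2\dim G_d-(d,d)-n=-\deg\nu_d-n. \]
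The stalk of $\rho_!\QQ$ at $x$ has cohomology $H^\ast_c(\rho^{-1}(x))$, whose weights are at most $2\dim\rho^{-1}(x)$. Outside the stable locus we have $n\ge2$, so Lemma \ref{stalks} gives $\nu_d[R^{ss}_d\setminus R^{st}_d]=O(v^{-2})$. By (\ref{bundle}) and Lemma \ref{leading}, the stable locus contributes
\[ \nu_d[R^{st}_d]=\frac{\LL^{(d,d)/2}}{\LL-1}[\Msp^{st}_d]=\frac{\ICS_d+O(v^{-1})}{v^{-1}-v}=-v^{-1}\ICS_d+O(v^{-2}). \]
This proves the first estimate.

\subsection{Closed orbits and the estimate at zero}

\begin{lemma}
The stalk of $\rho_\ast\QQ$ at $x$ has cohomology $H^\ast(O_x)$, and its weights are at most $\dim O_x+|d|-n$.
\end{lemma}
\begin{proof}
Restriction to $O_x$ is a morphism of mixed Hodge structures from the cohomology of the stalk to $H^\ast(O_x)$. Its bijectivity can be checked in Luna's local model. Let $f_1,\dots,f_r$ be homogeneous generators of $\CC[N]^{G_x}$ of positive degree. The sets $\{\max|f_j|<\varepsilon\}$ form a basis of neighborhoods of the origin in $N\git G_x$. Their preimages in $G_d\times^{G_x}N$ deformation retract to the zero section by rescaling $N$. This gives the first claim.

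The ring $H^\ast(\Gl(m))$ is an exterior algebra on generators of weights $2,4,\dots,2m$. So the top weights of $H^\ast(G_d)$ and $H^\ast(G_x)$ are $\dim G_d+|d|$ and $\dim G_x+n$, and each occurs in a single cohomological degree. As $G_x$ is connected, the bundle $G_d\to O_x$ has a Leray spectral sequence of mixed Hodge structures
\[ H^p(O_x)\otimes H^q(G_x)\Longrightarrow H^{p+q}(G_d). \]
The top weight part of the left hand side lies in a single row, and therefore survives. Hence the top weight of $H^\ast(O_x)$ is $(\dim G_d+|d|)-(\dim G_x+n)$.
\end{proof}

Every fiber of $\rho$ over $Z$ contains an orbit of dimension $\dim O_x$, whence $\dim Z+\dim O_x\le\dim R_d$. Since $n\ge1$, Lemma \ref{stalks} gives
\[ \deg[\rho_\ast\QQ]\le\dim R_d+|d|-1. \]
As $R^{ss}_d$ is smooth, the dual of $\rho_!\QQ$ has the class $\LL^{-\dim R_d}[\rho_\ast\QQ]$, of degree at most $-\dim R_d+|d|-1$. Duality reverses weights, so $[R^{ss}_d]=[\rho_!\QQ]$ has order at least $\dim R_d-|d|+1$ at $v=0$. The order of $\nu_d$ at $v=0$ is
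\[ (d,d)-2\dim G_d+\sum_id_i(d_i+1)=|d|-\dim R_d. \]
Hence $\cA_d=O(v)$, and Theorem \ref{weights} is proved. \qed

\section{Connected graphs and integrality}

\subsection{Graded objects}

We now expand in powers of $v^{-1}$. A \emph{graded module} is a family $\EE=(\EE^p_k)$ of mixed Hodge modules on $\Msp^{ss}_d$, indexed by a degree $k\in\ZZ$ and a parity $p\in\ZZ/2$, which have uniformly bounded weights and vanish for $k\gg0$. Its class is
\[ [\EE]=\sum_{k,p}(-1)^pv^k[\EE^p_k]\in B_d(\!(v^{-1})\!). \]
Tensor factors are permuted with the Koszul sign given by the parity. Then $[\Sym^n\EE]=\sigma^n[\EE]$. For finite families this restates the rules of subsection 3.3, and the general case follows by truncation. A \emph{graded space} is such a family of finite dimensional $\QQ$-vector spaces, viewed as modules of weight zero on the point $\Msp^{ss}_0$. The trace of an automorphism $w$ of a graded space $D$ is $\tr(w|D)=\sum(-1)^pv^k\tr(w|D^p_k)$.

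For $f:Y\to\Msp^{ss}_d$, let $\HH(Y)$ be the graded module $\bigoplus_i\HH^i(f_!\QQ)$, with the $i$-th summand in degree $0$ and parity $i$. Its class is $[Y]$. The K\"unneth isomorphism $\HH(Y\times Y')\cong\HH(Y)\otimes\HH(Y')$ commutes with permutations of factors, as it does for the underlying sheaves.

If a finite group $W$ acts on $\EE$, we define $[\EE]_W$ in the same way, starting from the Grothendieck group of modules with $W$-action. Such classes can be multiplied by elements of $\Rep(W)(\!(v^{-1})\!)$, where $\Rep(W)$ is the representation ring of $W$ over $\QQ$. Taking invariants is exact. So $[\EE]_W$ determines $[\EE^W]$, and if the former is a Laurent polynomial, so is the latter.

\subsection{The factor $\nu_d$ as a sum over graphs}

The lattice $\QQ\Lambda_\mu\cap\ZZ^{Q_0}$ is a direct summand of $\ZZ^{Q_0}$, and the Euler form is symmetric on it. Choose a projection $\pr$ onto it and put
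\[ c(d,e)=2\sum_id_ie_i-(\pr d,\pr e). \]
This is a symmetric integral form on all of $\ZZ^{Q_0}$, and $c(d,d)=2\dim G_d-(d,d)$ for $d\in\Lambda_\mu$.

Let $I$ be the standard basis of $\bigoplus_i\CC^{d_i}$, with each element colored by its vertex $i$. Let $W_d\subset G_d$ be the group of color preserving permutations of $I$. For $a,b\in I$, write $c_{ab}$ for the entry of the matrix of $c$ at their colors. We define two kinds of graded spaces.
\begin{itemize}
\item For $a\in I$, the space $D_a$ has one basis vector of parity $c_{aa}$ in each of the degrees $-c_{aa},-c_{aa}-2,\dots$. It depends only on the color of $a$, and its class is $(-v^{-1})^{c_{aa}}/(1-t)$.
\item For a two-element set $\{a,b\}\subset I$, let $o_{ab}\subset\QQ^I$ be the line spanned by $a-b$, and put $D_{ab}=o_{ab}^{\otimes c_{ab}}\oplus\QQ$. The first summand is even of degree $-2c_{ab}$, and the second is odd of degree $0$. The class is $t^{c_{ab}}-1$.
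\end{itemize}
A \emph{graph} on $I$ is a set $\Gamma$ of two-element subsets of $I$. We put
\[ D_\Gamma=\bigotimes_{a\in I}D_a\otimes\bigotimes_{\{a,b\}\in\Gamma}D_{ab}. \]
An element $w\in W_d$ maps $D_\Gamma$ to $D_{w\Gamma}$. Recall that a map permuting $l$ tensor factors cyclically has the same trace as its $l$-th power on one factor, with $v$ replaced by $v^l$. If $w\Gamma=\Gamma$, we thus obtain
\begin{equation}\label{trace}
 \tr(w|D_\Gamma)=\frac{\prod_\gamma\big(-v^{-|\gamma|}\big)^{c_\gamma}}{\det(1-tw\,|\,\QQ^I)}\;\prod_{\omega\subset\Gamma}\Big(\big(\epsilon_\omega t^{|\omega|}\big)^{c_\omega}-1\Big).
\end{equation}
Here $\gamma$ runs through the cycles of $w$ on $I$, and $\omega$ through its cycles on $\Gamma$. We write $c_\gamma=c_{aa}$ for $a\in\gamma$ and $c_\omega=c_{ab}$ for $\{a,b\}\in\omega$, and $\epsilon_\omega=\pm1$ is the scalar by which $w^{|\omega|}$ acts on $o_{ab}$.

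\begin{lemma}\label{mayer}
For $d\in\Lambda_\mu$ we have $\big[(\bigoplus_\Gamma D_\Gamma)^{W_d}\big]=\nu_d$, where $\Gamma$ runs through all graphs on $I$.
\end{lemma}
\begin{proof}
Fix $w\in W_d$. A graph preserved by $w$ is an arbitrary union of cycles of $w$ on the set of two-element subsets of $I$. Summing (\ref{trace}) over these graphs therefore replaces the last product by $\prod_\omega(\epsilon_\omega t^{|\omega|})^{c_\omega}$, taken over all such cycles. The numerator is now a monomial of degree $-\sum_{a,b}c_{ab}=-c(d,d)$.

To find its sign, note that $\epsilon_\omega=-1$ exactly if $\omega$ consists of the antipodal pairs in a cycle $\gamma$ of even length, and that $c_\omega=c_\gamma$ in this case. So the signs of the even cycles cancel. The odd cycles leave $(-1)^{\sum_ac_{aa}}=(-1)^{c(d,d)}$. Hence
\[ \tr\Big(w\,\Big|\bigoplus_\Gamma D_\Gamma\Big)=\frac{(-v)^{-c(d,d)}}{\det(1-tw\,|\,\QQ^I)}. \]
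The average of $\det(1-tw\,|\,\QQ^I)^{-1}$ over $W_d$ is the Hilbert series $\prod_i\prod_{r=1}^{d_i}(1-t^r)^{-1}$ of the ring of $W_d$-invariant polynomials, and the lemma follows.
\end{proof}

\subsection{Connected diagrams}

The matrix entries of a point of $R_d$ are indexed by triples $(\alpha,a,b)$, where $a,b\in I$ and $\alpha$ is an arrow from the color of $a$ to the color of $b$. For a set $S$ of such triples, let $Y_S\subset R^{ss}_d$ be the locus where exactly the entries in $S$ are nonzero.

A \emph{diagram} is a triple $g=(I,S,\Gamma)$, where $I$ is a colored set with dimension vector $d\in\Lambda_\mu$, the locus $Y_S$ is nonempty, and $\Gamma$ is a graph on $I$. Its automorphism group $W_g$ is the stabilizer of $(S,\Gamma)$ in $W_d$. This group acts on $Y_S$ over $\Msp^{ss}_d$, and hence on the graded module
\[ \Phi_g=\HH(Y_S)\otimes D_\Gamma. \]
We view the elements of both $S$ and $\Gamma$ as edges on the vertex set $I$. The diagram is \emph{connected} if $I$ is nonempty and is connected by these edges.

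\begin{proposition}\label{connected}
We have $F_d=\sum_g[\Phi_g^{W_g}]$, where $g$ runs through the finitely many isomorphism classes of connected diagrams of dimension vector $d$.
\end{proposition}
\begin{proof}
The action of $W_d$ on $R^{ss}_d$ over $\Msp^{ss}_d$ extends to the connected group $G_d$. By homotopy invariance it is trivial on $\HH(R^{ss}_d)$, so Lemma \ref{mayer} gives
\[ \cA_d=\Big[\Big(\HH(R^{ss}_d)\otimes\bigoplus_\Gamma D_\Gamma\Big)^{W_d}\Big]. \]
Filtering $R^{ss}_d$ by the number of nonzero entries shows that $[\HH(R^{ss}_d)]_{W_d}=[\bigoplus_S\HH(Y_S)]_{W_d}$. We substitute this and group the pairs $(S,\Gamma)$ into $W_d$-orbits. The result is
\begin{equation}\label{all}
 \cA_d=\sum_g[\Phi_g^{W_g}],
\end{equation}
summed over the isomorphism classes of all diagrams of dimension vector $d$.

A direct sum of nonzero representations is semistable of slope $\mu$ if and only if each summand is. Hence connected components and disjoint unions of diagrams are diagrams, and $Y_{S\sqcup S'}=Y_S\times Y_{S'}$ over $\Msp^{ss}_\mu$. Suppose that $g$ consists of $n_j$ copies of $g_j$, for pairwise non-isomorphic connected diagrams $g_j$. Then $W_g=\prod_j(W_{g_j}^{n_j}\rtimes\mathfrak S_{n_j})$, and the K\"unneth isomorphism $\Phi_g\cong\bigotimes_j\Phi_{g_j}^{\otimes n_j}$ is $W_g$-equivariant. Therefore
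\[ \Phi_g^{W_g}\cong\bigotimes_j\Sym^{n_j}\big(\Phi_{g_j}^{W_{g_j}}\big). \]
Inserting this into (\ref{all}) gives $\sum_d\cA_d=\Sym\big(\sum_{g\text{ connected}}[\Phi_g^{W_g}]\big)$. The claim follows from the uniqueness of the $F_d$.
\end{proof}

\subsection{Cancellation of denominators}

\begin{proof}[Proof of Theorem \ref{integrality}]
We have $\DTS_d=-v(1-t)F_d$. By Proposition \ref{connected}, it suffices to show that $(1-t)[\Phi_g]_W$ is a Laurent polynomial for every connected diagram $g=(I,S,\Gamma)$, where $W=W_g$.

The variety $Y_S$ is open in the torus $(\CC^\ast)^S$. The diagonal torus $(\CC^\ast)^I\subset G_d$ acts on it by translations, through the homomorphism $z\mapsto(z_b/z_a)_{(\alpha,a,b)\in S}$. Let $T\subset(\CC^\ast)^S$ be the image, and let $r=\dim T$. The rational character space of $T$ is
\[ U=\operatorname{span}\{\,b-a:(\alpha,a,b)\in S\,\}\subset\QQ^I. \]
By Poincar\'e duality, $H^{2r-k}_c(T)=\bigwedge^kU^\vee\otimes\QQ(k-r)$, and $U^\vee\cong U$ as representations of $W$.

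Now $Y_S$ is a principal $T$-bundle over an open subset $\bar Y$ of the torus $(\CC^\ast)^S/T$, and $\rho$ factors through $\bar Y$. The group $W$ acts compatibly on $T$, $Y_S$ and $\bar Y$. The identification of sheaves behind (\ref{bundle}) is canonical, hence $W$-equivariant. We obtain
\[ [\Phi_g]_W=\theta\cdot[\HH(\bar Y)]_W,\qquad \theta=[D_\Gamma]_W\cdot\LL^r\sum_k(-t)^k\big[{\textstyle\bigwedge^k}U\big]\ \in\ \Rep(W)(\!(v^{-1})\!). \]
The class $[\HH(\bar Y)]_W$ is a Laurent polynomial. Since virtual representations are determined by their characters, it remains to check that $(1-t)\tr(w|\theta)\in\ZZ[v^{\pm1}]$ for each $w\in W$.

Put $U'=\bigoplus_{\{a,b\}\in\Gamma}o_{ab}$. For every integer $m$, the element $1-y$ divides $y^m-1$ in $\ZZ[y^{\pm1}]$. So the last product in (\ref{trace}) is divisible by $\prod_\omega(1-\epsilon_\omega t^{|\omega|})=\det(1-tw\,|\,U')$, and
\[ (1-t)\tr(w|\theta)\ \in\ \frac{(1-t)\det(1-tw\,|\,U\oplus U')}{\det(1-tw\,|\,\QQ^I)}\;\ZZ[v^{\pm1}]. \]
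Because $g$ is connected, the differences $b-a$ along its edges span all vectors in $\QQ^I$ with coordinate sum zero. Thus there is an exact sequence of representations of $W$
\[ 0\longrightarrow C\longrightarrow U\oplus U'\longrightarrow\QQ^I\longrightarrow\QQ\longrightarrow0. \]
The fraction above is therefore the polynomial $\det(1-tw\,|\,C)$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{example}\rm
Let $Q$ have one vertex and no arrows, so that all $c_{ab}=1$. For $d=2$ the only connected diagram is a single edge of $\Gamma$. By (\ref{trace}), the identity and the transposition have the traces
\[ \frac{t\,(t-1)}{(1-t)^2}=-\frac{t}{1-t}\qquad\text{and}\qquad\frac{-t\,(-t-1)}{1-t^2}=\frac{t}{1-t}. \]
In each of them only the denominator $1-t$ survives. Their average is $F_2=0$, in agreement with $\Msp^{st}_2=\emptyset$.
\end{example}

\end{document}
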